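\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\begin{document}

\title{Forced knotting and energy laws for twisted\\
vortices in the Faddeev-Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strongly twisted vortex of the Faddeev-Skyrme model cannot
approach its least energy while it remains an unknotted tube. For period
$L\ge1$ and Hopf charge $Q$ the best unknotted tube has energy of order
$L+|Q|$, whereas the least energy exceeds $4\pi L$ by an amount of order
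$\min\{|Q|^{3/4},L^{1/3}|Q|^{2/3}\}$. If one tube carries the whole charge of
a low-energy state, its knot signature is asymptotically $-Q/2$.
\end{abstract}

A twisted cord relieves its stress by coiling. A vortex in a medium described
by a unit vector, such as a magnet or a liquid crystal, has a further option.
Its core can reconnect while the field stays smooth, so it can tie itself into
a knot or shed rings without changing its Hopf charge. It is natural to ask
when the energy forces this to happen, and which knots can result.

For the Faddeev-Skyrme model \cite{FN} the question was studied numerically by
Hietarinta, J\"aykk\"a and Salo \cite{HJS}. In a periodic box of one fixed
length they found coils at low twist, a core with a crossing at charge $Q=5$, a
ring at $Q=6$, and knots at $Q=7,8$. The four energies could be fitted both by
$|Q|^{3/4}$ and by a linear function. Later simulations treated vortex bunches
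\cite{JH}, buckling and its description by elastic rods \cite{FH}, and
potential terms \cite{KN}. Many closed knotted solitons have also been
computed \cite{Su}.

The rigorous results concern closed configurations. In $\R^3$ the least energy
is of order $|Q|^{3/4}$ \cite{VK,LY}, and on $S^3$ the minimality of the Hopf
map was recently established in its whole range of stability \cite{WZ}.
Freedman and He showed that a given knot type costs energy \cite{FrH}. We know
of no earlier proof of the converse phenomenon, that low Faddeev-Skyrme energy
requires knotting, and of no growth law for periodic vortices.

In this Letter we prove both. The main tool is an inequality between the twist
of a vortex tube, its knot signature and the energy. It has two close
relatives. Gambaudo and Ghys related helicity to the signature of field lines
in the limit of infinite length \cite{GG}. Davies, Juh\'asz, Lackenby and
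Tomasev compared the signature of a hyperbolic knot with the slope of its cusp
\cite{DJLT}. We use their method of estimating signatures by spanning surfaces
built cell by cell, and the effect of twisting three strands, on which our
Lemma 1 rests, also appears in their examples. The new difficulty is that the
energy bounds neither the curvature nor the thickness of a vortex.

With the coupling constant scaled to one, the static energy is
\begin{equation}
E=\int\left(\tfrac12|\nabla\n|^2+|B|^2\right)d^3x,\quad
B=(F_{23},F_{31},F_{12}),\quad F_{ij}=\n\cdot\partial_i\n\times\partial_j\n .
\end{equation}
Here $|\n|=1$, and $|B|\le\frac12|\nabla\n|^2$. All fields are smooth. We write
$a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if
also $b\lesssim a$.

A {\em vortex} is a field on $X=\R^2\times(\R/L\Z)$ that equals
$\n_\infty=(0,0,1)$ outside some vertical cylinder, of arbitrary radius, and has
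degree $\pm1$ on horizontal planes. We assume $L\ge1$. By {\em closing} $m$
periods we mean bending that length of the cylinder into an unknotted ring in
$\R^3$ without twisting it. The Hopf charge $Q$ is the linking number of two
preimages after one period has been closed. Equivalently,
\begin{equation}\label{Q}
Q=\frac1{16\pi^2}\int_X A\cdot B\,d^3x,\qquad \nabla\times A=B,
\end{equation}
where $A$ is periodic and $\oint A_3\,dz=0$ outside the cylinder. The straight
vortex of charge $Q$ is
\begin{equation}\label{straight}
n_1+in_2=\sin\Theta(\rho)\,e^{i(\theta-2\pi Qz/L)},\qquad n_3=\cos\Theta(\rho),
\end{equation}
with $\Theta(0)=\pi$ and $\Theta'<0$ until $\Theta$ reaches $0$.

After reflecting the target if necessary, $\int B_3\,dx\,dy=4\pi$. The
{\em excess} energy is then
\[
\eps=E-4\pi L=\int_X e\,d^3x,\qquad
e=\tfrac12|\nabla\n|^2-B_3+|B|^2\ \ge\ \tfrac12|\partial_z\n|^2+|B|^2 .
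\]
In particular
\begin{equation}\label{prod}
\|\nabla\n\|_2\,\|B\|_2\lesssim\sqrt{(L+\eps)\,\eps}.
\end{equation}

We need a notion of vortex tube that tolerates small ripples in the field. Let
$D\subset S^2$ be a closed cap of angular radius $\delta\le1$. A
{\em $\delta$-tube} is an embedding $\iota$ of $D\times S^1$ in space such that
\[
\dist\big(\n(\iota(p,t)),p\big)\le\delta/100\qquad\text{for all }p,t .
\]
For example, every component of $\n^{-1}(D)$ without critical points is a
$\delta$-tube. The circles $\iota(\{p\}\times S^1)$ are its fibers. They have a
common knot type $K$, and any two have the same linking number $f$, the
{\em twist} of the tube. Let $\sigma(K)$ be the signature, equal to $-2$ for the
right-handed trefoil. The genus and the unknotting number of $K$ are at least
$|\sigma(K)|/2$ \cite{Mu}.

For a tube that winds once around $X$ we measure $f$ after closing one period.
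Closing $m$ periods gives a knot $K^{(m)}$ with twist $mf$, and we define the
signature per period by $\bar\sigma=\lim\sigma(K^{(m)})/m$. The limit exists
because $K^{(m+m')}$ arises from the split union of $K^{(m)}$ and $K^{(m')}$ by
a bounded number of oriented band moves, each changing the signature by at most
one \cite{Mu}.

A vortex is {\em $\delta$-unknotted} if it has a $\delta$-tube with $f=Q$ whose
fibers are isotopic in $X$ to the $z$-axis. This includes every field obtained
from (\ref{straight}) by a compactly supported isotopy of space, however
tightly coiled. More generally, a smooth deformation of (\ref{straight}) stays
$\delta$-unknotted as long as the cap of radius $\delta$ about the south pole
contains no critical value, that is, until a reconnection or a birth of a loop
occurs there. Our results are as follows.

\begin{theorem}
Let $\n:\R^3\to S^2$ be constant outside a compact set. Every $\delta$-tube
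with $f\ne0$ satisfies
\begin{equation}\label{main}
|f+2\sigma(K)|\lesssim1+\Lambda,\qquad
\Lambda=\delta^{-3}\|\nabla\n\|_2\,\|B\|_2 .
\end{equation}
For a vortex, every $\delta$-tube with $f\neq0$ that winds once around $X$
satisfies
\begin{equation}\label{mainper}
|f+2\bar\sigma|\lesssim\delta^{-3}\sqrt{(L+\eps)\,\eps}.
\end{equation}
\end{theorem}

\begin{theorem}
Let $Q\ne0$ and $L\ge1$. The infimum $\eps_*$ of the excess over all vortices
of charge $Q$ obeys
\begin{equation}\label{law}
\eps_*\asymp
\begin{cases}
|Q|^{3/4},&|Q|\le L^4,\\
L^{1/3}|Q|^{2/3},&|Q|\ge L^4 .
\end{cases}
\end{equation}
The infimum $E_\delta$ of the energy over the $\delta$-unknotted ones obeys
\begin{equation}\label{lin}
L+\delta^3|Q|\lesssim E_\delta\lesssim L+|Q| .
\end{equation}
\end{theorem}

\begin{corollary}
Let a vortex have $|Q|\ge L^{4/5}$ and $\eps\le2\eps_*$. Then every tube as in
(\ref{mainper}) satisfies
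\begin{equation}\label{cor}
|f+2\bar\sigma|\lesssim\delta^{-3}L^{1/5}|Q|^{3/4}.
\end{equation}
In particular, there is an absolute constant $C_0$ such that the vortex is not
$\delta$-unknotted if $|Q|\ge C_0\delta^{-12}L^{4/5}$.
\end{corollary}

The corollary follows on inserting $\eps\lesssim|Q|^{3/4}$ in (\ref{mainper}),
since $L^{1/2}|Q|^{3/8}\le L^{1/5}|Q|^{3/4}$ in the stated range. For its last
assertion put $f=Q$ and $\bar\sigma=0$.

We begin the proof of Theorem 1 with its topological part. The fibers of a tube
may be very irregular, and we shall replace three of them by polygons whose
knot types we do not control. We therefore need a combination of signatures
that survives the replacement.

For an oriented link $J=\bigcup J_i$ put
$\xi(J)=\sigma(J)+\sum_{i<j}\lk(J_i,J_j)$. The Gordon-Litherland formula
\cite{GL} states that for any spanning surface $S$ of $J$, orientable or not,
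\begin{equation}\label{GL}
\xi(J)=\sign G_S-\tfrac12\sum_i\varphi_i(S).
\end{equation}
Here $G_S(a,b)$ is the symmetric form on $H_1(S)$ given by the linking number
of $a$ with $b$ pushed off to both sides of $S$. The framing $\varphi_i(S)$ is
the linking number of $J_i$ with a parallel copy in $S$. We also use the value
$-4f$ of the signature of the $(3,3f)$ torus link \cite{GLM}, which gives
$\xi=-f$ for that link. Call a link in a solid torus {\em odd} if its total
winding number is odd.

\begin{lemma}
Let $T_1,T_2,T_3$ be disjoint tubular neighborhoods of three fibers of a tube
in $\R^3$, and let $P_i$ be any odd knot inside $T_i$. Then
\[
\xi(P_1\cup P_2\cup P_3)-\sum_i\sigma(P_i)=-f-2\sigma(K).
\]
\end{lemma}

\noindent{\em Proof.}
We first derive a satellite formula of a known kind \cite{Sh,DFL}. Suppose that
$\lk(J_i,J\setminus J_i)$ is even for each $i$. Let $V_i$ be disjoint tubular
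neighborhoods of the $J_i$, and let $Y_i$ be an odd link inside $V_i$. Let
$Y_i^0$ be its image when $V_i$ is re-embedded as an unknotted torus, keeping
the orientation and the zero-framed longitude $\lambda_i$. We claim that
\begin{equation}\label{sat}
\xi\Big(\bigcup_i Y_i\Big)=\xi(J)+\sum_i\xi(Y_i^0).
\end{equation}

A Seifert surface of $J$ has even framings. Adding half-twisted bands, each of
which changes one framing by $\pm2$, gives a spanning surface $S$ with all
framings zero. We may assume that $S\cap V_i$ is a collar ending on
$\lambda_i$. Regard $V_i$ as a thickened annulus and color a diagram of $Y_i$
on the annulus like a checkerboard. Since $Y_i$ is odd, the two boundary
circles get different colors. One of the colors therefore gives a surface
$S_i\subset V_i$ with boundary $Y_i\cup\lambda_i$.

Replace the collars by the $S_i$. The new surface has first homology
$H_1(S)\oplus\bigoplus_i Z_i$, where $Z_i$ is the kernel of
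$H_1(S_i)\to H_1(V_i)$. Cycles in $Z_i$ bound in $V_i$ and so link nothing
outside it. Hence the sum is orthogonal, and (\ref{GL}) gives
$\xi(\bigcup Y_i)=\xi(J)+\sum t_i$, where $t_i$ depends only on linking numbers
inside $V_i$. These are unchanged by the re-embedding. The same formula for the
unknot shows that $t_i=\xi(Y_i^0)$, which proves (\ref{sat}).

Now let $J$ consist of the three fibers, so that
$\lk(J_i,J\setminus J_i)=2f$. Apply (\ref{sat}) to $J$ and to each of its
components, with $Y_i=P_i$, and subtract. The left side in the lemma is found
to be $\xi(J)-3\sigma(K)$. But $J$ is itself an odd link in a neighborhood of
$K$, with the $(3,3f)$ torus link as its pattern. So (\ref{sat}) gives
$\xi(J)=\sigma(K)-f$.\hfill$\square$

\medskip\noindent{\em Proof of Theorem 1.}
We construct knots $P_i$ as in Lemma 1 on a grid of $O(1+\Lambda)$ cubes of
varying sizes. Let $U(x,r)$ denote a ball and $\M$ the Hardy-Littlewood maximal
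operator, which is bounded on $L^s$ for $s>1$ \cite{St}.

{\em Step 1: choice of four preimage curves.}
Let $T$ be the tube and $D'$ the cap of radius $\delta/2$ concentric with $D$.
For a regular value $p\in D'$, the link $\n^{-1}(p)\cap T$ lies in the part of
$T$ over the cap of radius $\delta/100$ about $p$. It is homologous to a fiber,
because $\n|_T$ is homotopic to the projection $T\to D$ through maps that omit
$p$ on $\partial T$. It therefore has an odd component $K_p$, which we choose
measurably in $p$. Let $\ell_p$ be its length.

If $\dist(p,q)>\delta/10$, then $\lk(K_p,K_q)$ is an odd multiple of $f$ and is
not zero. Consequently $K_q$ passes within $\ell_p/2$ of every point of $K_p$.
For $\psi\ge0$ the coarea formula gives
\begin{equation}\label{coarea}
\int_{D'}dp\int_{K_p}\psi\,ds\le\int\psi\,|B|\,d^3x .
\end{equation}

Let $\ell$ be a median of $\ell_p$ on $D'$. The sets $D_-=\{\ell_p\le\ell\}$
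and $D_+=\{\ell_p\ge\ell\}$ each have at least half the area of $D'$, hence
area above $0.12\pi\delta^2$. By (\ref{coarea}),
$\ell\lesssim\delta^{-2}\|\nabla\n\|_2^2$. If $q\in D_+$ and
$\dist(x,K_q)\le r\le\ell$, then $K_q$ has length at least $r$ in $U(x,2r)$.
Thus
\begin{equation}\label{near}
\operatorname{area}\{q\in D_+:\dist(x,K_q)\le r\}\lesssim r^2\,\M|B|(x),
\qquad 0<r\le\ell .
\end{equation}

We use (\ref{near}) twice. First take $p\in D_-$, $x\in K_p$ and $r=\ell_p$.
The set on the left contains all $q\in D_+$ with $\dist(p,q)>\delta/10$, so
$\M|B|\gtrsim\delta^2/\ell_p^2$ on $K_p$. Integrating along $K_p$ and using
(\ref{coarea}), we find that the mean of $\ell/\ell_p$ over $D_-$ is
\[
\lesssim\ell\,\delta^{-4}\int|B|\,\M|B|\lesssim\Lambda^2 .
\]

Second, the mean of $1/\dist(x,K_q)$ over $q\in D_+$ is
\[
\lesssim\frac1\ell+\int_{1/\ell}^\infty
\min\Big\{1,\frac{\M|B|(x)}{\delta^2t^2}\Big\}dt
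\lesssim\frac1\ell+\frac{(\M|B|(x))^{1/2}}{\delta}.
\]
Define the weight
\[
w_q(x)=\delta^{-1}\M|\nabla\n|(x)+\frac1{\dist(x,K_q)} .
\]
By (\ref{coarea}), the mean of $\int_{K_p}w_q\,ds$ over $D_-\times D_+$ is
\[
\lesssim1+\delta^{-3}\int|B|\Big(\M|\nabla\n|+(\M|B|)^{1/2}\Big)
\lesssim1+\Lambda .
\]
For the last term we used
$\int|B|(\M|B|)^{1/2}\lesssim\int|B|^{3/2}\le\int|B||\nabla\n|$.

Fix $q\in D_+$ for which the mean over $p$ obeys this bound, and write $w=w_q$.
By Markov's inequality, at least half of $D_-$ satisfies
\begin{equation}\label{good}
\int_{K_p}w\,ds\lesssim1+\Lambda,\qquad 1\le\ell/\ell_p\lesssim\Lambda^2 .
\end{equation}
This half has area above $0.06\pi\delta^2$, so it is not covered by three caps
of radius $\delta/10$. We can therefore pick $p_1,p_2,p_3$ in it such that
$p_1,p_2,p_3,q$ are more than $\delta/10$ apart. Write $K_i=K_{p_i}$ and
$\ell_i=\ell_{p_i}$. Let $T_i\supset K_i$ be the part of $T$ over the cap of
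radius $\delta/25$ about $p_i$. These three solid tori are disjoint from each
other and from $K_q$. Since the $K_i$ are linked, they lie inside a cube
$\Omega$ of side $4\ell$.

{\em Step 2: the grid.}
Let $\eta<1/2$ be a small absolute constant, to be fixed in Step 3. We construct
a positive $\frac18$-Lipschitz function $h\le\ell$ such that, for each $i$,
\begin{equation}\label{stop}
\text{every }x\in K_i\text{ has a }y\in K_i\text{ with }
|y-x|\le h(x),\quad h(x)\,w(y)\le\eta .
\end{equation}
Start with $h\equiv\ell$. Whenever (\ref{stop}) fails at some $x$, put $r=h(x)$
and replace $h$ by $\min\{h,\ r/4+|\cdot-x|/8\}$. We count these moves; the
count is analogous to those used for adaptive meshes \cite{BDD}.

Fix $s=2^{-k}\ell$, $k\ge1$, and consider the moves on $K_i$ with
$s<r\le2s$. If such a move at $x'$ comes after one at $x$, then
$s<s/2+|x'-x|/8$, so $|x'-x|>4s$. If $s>\ell_i$ there is thus at most one such
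move. If $s\le\ell_i$, the arcs of length $s$ starting at these points are
disjoint, and $w>\eta/2s$ on them. The number of moves on $K_i$ is therefore at
most
\[
\log_2\frac{\ell}{\ell_i}
+\sum_s\frac1s\operatorname{length}\Big\{y\in K_i:w(y)>\frac\eta{2s}\Big\}
\le\log_2\frac{\ell}{\ell_i}+\frac4\eta\int_{K_i}w .
\]
By (\ref{good}) the process stops after $O(1+\Lambda)$ moves.

Just before a move, $h(y)\le r+|y-x|/8$. The move thus raises
$\int_\Omega h^{-3}$ by at most
\[
\int_{\R^3}\Big[(r/4+|y|/8)^{-3}-(r+|y|/8)^{-3}\Big]d^3y .
\]
This integral is finite and, by scaling, independent of $r$. Hence the final
$h$ has $\int_\Omega h^{-3}\lesssim1+\Lambda$.

Divide $\Omega$ into the maximal dyadic subcubes $W$ with
$\diam W\le\min_Wh$. Maximality and the Lipschitz bound give
\[
\diam W\le h\le\tfrac94\diam W\qquad\text{on }W .
\]
So the sides of touching cubes differ by a factor of at most $2$, and the
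number of cubes is $N\lesssim\int_\Omega h^{-3}\lesssim1+\Lambda$.

{\em Step 3: the polygons.}
Let $\Gamma_i$ be the graph whose vertices are the closed cubes meeting $K_i$,
two cubes being joined if they share a square. For each such cube $W$, of
diameter $d$, (\ref{stop}) provides $x\in W\cap K_i$ and $y_W\in K_i$ with
$W\subset U(y_W,2h(x))$ and $h(x)w(y_W)\le\eta$. The two terms of $w$ then give
\begin{equation}\label{cube}
d\,\M|\nabla\n|(y_W)\le\eta\delta,\qquad W\cap K_q=\emptyset .
\end{equation}

In every cube $W$ choose a point $x_W$, independently and uniformly, from the
concentric cube ten times smaller. If $W,W'$ share a square, the segment
$[x_W,x_{W'}]$ passes through its interior, since their sides differ by a factor
of at most $2$. These segments draw $\Gamma_i$ in space.

For an edge $WW'$ of $\Gamma_i$, consider the broken line from $y_W$ through
$x_W$ to $x_{W'}$. The point at parameter $t\in(0,1]$ of its first segment has
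probability density $O((td)^{-3})$, supported within $O(td)$ of $y_W$. Each
point of the second segment has density $O(d^{-3})$, supported within $O(d)$ of
$y_W$. By (\ref{cube}), the expected integral of $|\nabla\n|$ along the line is
$O(\eta\delta)$. The event that the integral exceeds $\delta/100$ therefore has
probability $O(\eta)$.

Each event shares its random points with a bounded number of others. The
Lov\'asz local lemma \cite{EL} says that events of probability at most
$1/(4k)$, each independent of all but at most $k$ others, can be avoided
simultaneously. We fix $\eta$ so that it applies, and choose points that avoid
all the events. On $\partial T_i$ the field is at distance at least
$3\delta/100$ from $p_i=\n(y_W)$, so none of the broken lines reaches
$\partial T_i$. Thus all edges of $\Gamma_i$ lie inside $T_i$.

The cubes of $\Gamma_i$ form a neighborhood of $K_i$. Perturb $K_i$ to cross
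their faces transversally and straighten it in each cube. This is a homotopy
to a closed walk in $\Gamma_i$, and it misses $K_q$ by (\ref{cube}). The walk
and $K_i$ thus have the same linking number with $K_q$. Since a fiber of $T_i$
has nonzero linking number with $K_q$, they also have the same winding number
in $T_i$, which is odd. The walk decomposes into simple cycles and retraced
edges, so one simple cycle $P_i$ is odd.

Each $P_i$ visits a cube at most once. No cube is visited by two of them,
because the $T_i$ are disjoint. After an isotopy, each visit runs from the
center of a square through the center of the cube to the center of another
square.

{\em Step 4: spanning surfaces.}
The cubes make $\Omega$ a cell complex, whose $2$-cells are the shared squares
and the faces on $\partial\Omega$. Let $J$ be one of $P_1$, $P_2$, $P_3$ or
$P=P_1\cup P_2\cup P_3$. The $2$-cells pierced by $J$ form a cocycle mod $2$.
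Since $H^2(\Omega,\partial\Omega;\Z_2)=0$, it is the coboundary of a set of
interior edges. Mark the midpoints of these edges and the centers of the
pierced $2$-cells. Each $2$-cell has an even number of marks, which we join in
pairs by disjoint arcs in that cell.

On the boundary of a cube this produces disjoint circles and, if $J$ visits the
cube, one arc joining the ends of the visit. Cone this arc to the center of the
cube. Fill the circles by disjoint discs close to the boundary, on the side
away from the arc. The pieces fit together into an embedded surface with
boundary $J$. Discarding closed components, we get a spanning surface $S_J$.

Up to translation and scaling there are only finitely many patterns of
subdivision and marks on a square or a cube. We make the choices above once for
each pattern. Then $S_J$ has $O(N)$ cells, so $|\sign G_{S_J}|\lesssim N$.
Moreover, the angle through which $S_P$ turns around $P_i$ relative to
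$S_{P_i}$ is a sum over the visited cubes, each term depending only on a pair of
patterns. The two framings of $P_i$ thus differ by $O(N)$. Now (\ref{GL}) gives
\[
\Big|\xi(P)-\sum_i\sigma(P_i)\Big|\lesssim N\lesssim1+\Lambda ,
\]
and Lemma 1 turns this into (\ref{main}).

For a vortex, close $m$ periods along a circle of length $mL$. As $m\to\infty$
the distortion of the metric on the supporting cylinder tends to zero, so
$\|\nabla\n\|_2^2$ and $\|B\|_2^2$ are multiplied by $m(1+o(1))$. Apply
(\ref{main}), divide by $m$ and use (\ref{prod}). This gives
(\ref{mainper}).\hfill$\square$

\medskip\noindent{\em Proof of Theorem 2.}
By a reflection of space we may take $Q>0$.

{\em Unknotted vortices.}
With $f=Q$ and $\bar\sigma=0$, (\ref{mainper}) gives $\delta^3Q\lesssim E$, and
always $E\ge4\pi L$. For the upper bound take a periodic curve in the
$(x,z)$-plane, isotopic to the axis, with one long hairpin in the $x$-direction.
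It can be given length $\asymp L+Q$ and an embedded tubular neighborhood of
fixed radius. Put a fixed profile as in (\ref{straight}) on the normal discs of
half that radius, and rotate it uniformly $Q$ times relative to the
$y$-direction. This vortex is $\delta$-unknotted, has charge $Q$, and has bounded
gradient supported in a volume $O(L+Q)$. This proves (\ref{lin}).

{\em The lower bound in (\ref{law}).}
Let the subscript $\perp$ denote horizontal components. We have
$|\nabla_\perp\n|^2\le2e+2|B_3|$ and $|B|\le e^{1/2}$. Hence
\[
|B_\perp|\le|\partial_z\n||\nabla_\perp\n|\lesssim e+e^{3/4}.
\]
Using this where $e\le1$, and $|B_\perp|\le e^{1/2}$ elsewhere, we obtain
$|B_\perp|\lesssim e^{3/4}$. Thus
\begin{equation}\label{Bh}
\|B_\perp\|_{L^{4/3}(X)}\lesssim\eps^{3/4}.
\end{equation}

The Biot-Savart potential of the periodic field $B$ decays like $1/\rho$, so it
may be used in (\ref{Q}). The integrand then contains $B(x)\times B(y)$, in
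which the product of the two vertical components drops out. By symmetry in $x$
and $y$,
\[
Q\lesssim\int_X|B|\,I,\qquad
I(x)=\int_{\R^3}\frac{|B_\perp(y)|}{|x-y|^2}\,d^3y .
\]
We use the Hardy-Littlewood-Sobolev inequality \cite{St} in two forms:
convolution with $|x|^{-1}$ maps $L^{4/3}(\R^2)$ to $L^4(\R^2)$, and convolution
with $|x|^{-2}$ maps $L^{4/3}(\R^3)$ to $L^{12/5}(\R^3)$. Let $\bar e(z)$ be the
integral of $e$ over the plane at height $z$. On that plane
$\int|B|\le4\pi+\bar e$ and $\int|B|^2\le\bar e$.

Consider first the planes with $\bar e\le1$. On them
$\|B\|_{4/3}^4\le\|B\|_1^2\|B\|_2^2\lesssim\bar e$. As a function of $t$,
$1/(a^2+t^2)$ is $\pi/a$ times a Poisson kernel. So, with $\M_z$ the maximal
operator in $z$ alone,
\[
I(x_\perp,z)\lesssim\int_{\R^2}
\frac{\M_z|B_\perp|(y_\perp,z)}{|x_\perp-y_\perp|}\,d^2y_\perp .
\]
With (\ref{Bh}) this gives $\int_0^L\|I(\cdot,z)\|_4^{4/3}dz\lesssim\eps$. By
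H\"older's inequality these planes contribute
$O(\eps^{1/4}\eps^{3/4})=O(\eps)$.

On the union of the other planes, both $|B|$ and $|B|^2$ have integral
$O(\eps)$. Hence $\|B\|_s\lesssim\eps^{1/s}$ there for $1\le s\le2$. Write
$I=I_1+I_2$, where $I_1$ comes from $|x_3-y_3|\le L$. Then
$\|I_1\|_{L^{12/5}(X)}\lesssim\eps^{3/4}$, and $I_1$ contributes
$O(\eps^{7/12}\eps^{3/4})=O(\eps^{4/3})$. Summing over the distant periods gives
\[
I_2(x)\lesssim\frac1L\int_{\R^2}\frac{d^2y_\perp}{|x_\perp-y_\perp|}
\int_0^L|B_\perp(y_\perp,z)|\,dz .
\]
The inner integral has $L^{4/3}(\R^2)$ norm $O(L^{1/4}\eps^{3/4})$. So
$\|I_2\|_{L^4(X)}\lesssim L^{-1/2}\eps^{3/4}$, and $I_2$ contributes
$O(L^{-1/2}\eps^{3/2})$. Altogether
\[
Q\lesssim\eps+\eps^{4/3}+L^{-1/2}\eps^{3/2}.
\]
Since $Q\ge1$, it follows that $\eps\gtrsim\min\{Q^{3/4},L^{1/3}Q^{2/3}\}$.

{\em The upper bound in (\ref{law}).}
A cut-off inverse stereographic projection has planar Dirichlet energy
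arbitrarily close to $4\pi$, and dilation makes its quartic energy arbitrarily
small. So there is a $z$-independent vortex with charge zero and $\eps\le1$.
Fields supported in disjoint vertical cylinders have additive energy, degree and
charge. It remains to construct a field of degree zero and charge $Q$ with
energy of the order (\ref{law}).

Fix a map of degree one from the unit square to $S^2$ that equals $\n_\infty$
near the boundary. Extending it vertically gives a {\em column}, of energy
$O(L)$. Revolving it about an axis at distance $r\ge1$ gives a {\em ring}, of
energy $O(r)$. Neither has any twist. Columns do not link each other, and
neither do coaxial rings. The charge of a disjoint collection is twice the sum
of its pairwise linking numbers.

Let $Q\le L^4$, and put $a=\lceil Q^{1/4}\rceil$ and
$k=\lfloor Q/2a^2\rfloor\le a^2$. Take two bundles of coaxial rings, with $a^2$
and $k$ members, inside two positively linked solid tori of cross-section
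$a\times a$ and diameter $O(a)$. This is the packing familiar from the $3/4$
power law for thick links \cite{Bu}. The charge is $2a^2k$ and the energy is
$O(a^3)=O(Q^{3/4})$. Since $a\le2L$, the field fits into one period after
shrinking by a fixed factor.

Let $Q>L^4$, and put $b=\lfloor L\rfloor$, $a=\lceil(Q/b)^{1/3}\rceil$ and
$k=\lfloor Q/2a^2\rfloor\le ab$. Place an $a\times a$ block of columns in
$\rho<a$. Surround it by $k$ rings in $a\le\rho\le2a$, $0\le z\le b$, oriented
to link the columns positively. Outside the rings add $a^2$ reversed columns to
cancel the degree. The charge is again $2a^2k$, and the energy is
$O(a^2L+ak)=O(L^{1/3}Q^{2/3})$.

In both cases the missing charge is less than $2a^2$. We supply it by separate
copies of a fixed field of charge one, supported in a ball of unit diameter.
This costs $O(a^2)$, which is within the bounds.\hfill$\square$

\medskip
The results match the three kinds of final state found in \cite{HJS}. Above the
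threshold of Corollary 1, take a vortex with $\eps\le2\eps_*$ and any cap of
radius $\delta$. Either some point of the cap has a singular preimage, as was
seen for $Q=5$; or the preimage of the cap has several components, as for
$Q=6$; or it is a single knotted tube, as for $Q=7,8$. For fixed $\delta$ and
$|Q|/L^{4/5}\to\infty$, (\ref{cor}) says more. An unknotted tube along the
vortex retains only a vanishing fraction of the original twist, while a single
tube must have
\[
\bar\sigma=-\tfrac12Q\,(1+o(1)).
\]
The knot thus has a definite handedness, and untying it takes asymptotically at
least $|Q|/4$ crossing changes per period. Likewise in $\R^3$, if one
$\delta$-tube carries the whole charge of a field with energy $O(|Q|^{3/4})$,
then (\ref{main}) gives $\sigma(K)=-Q/2+O(\delta^{-3}|Q|^{3/4})$.

Two consequences could not be seen in a box of one length with a few charges.
First, our threshold for the twist per unit length, $C_0\delta^{-12}L^{-1/5}$,
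tends to zero as $L\to\infty$. At any fixed nonzero twist rate, however low, an
unknotted coil is therefore at best a local minimum once the period is long.
Second, neither energy fit of \cite{HJS} persists at large $Q$. Linear growth
is the law for unknotted vortices, and the power $3/4$ governs the least excess
only up to $|Q|\asymp L^4$. Beyond that the power is $2/3$, so the
Vakulenko-Kapitanskii bound $E\ge c|Q|^{3/4}$ fails on $\R^2\times S^1$ for
every $c>0$.

In conclusion, we have shown that a highly twisted vortex must give up its
unknotted tube in order to approach the least energy, and we have determined
that energy up to constant factors for all $Q\ne0$ and $L\ge1$. We have not
evaluated the constants, so the particular onset at $Q=5$ remains a numerical
result, and the exponent $4/5$ in the threshold need not be optimal. The
theorems concern all smooth fields of low energy. They do not assert that a
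minimizer exists or that a given relaxation avoids local minima. Whether the
lowest states prefer a single knot, several linked components or singular
preimages remains open.

\end{document}
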